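\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}

\begin{document}

\title[Rational maps with rational multipliers]
{An elementary proof of Huguin's theorem on rational maps with
rational multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huguin proved that a rational map of degree at least two whose multipliers
all lie in a number field is a power map, a Chebyshev map or a Latt\`es map.
The known proofs use arithmetic equidistribution and a theorem of Zdunik on
Lyapunov exponents. We give a short proof that uses only the product formula
and classical complex analysis.
\end{abstract}

\maketitle

\section{Introduction}

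Let $f\colon\Ch\to\Ch$ be a rational map of degree $d\ge2$, and write $f^n$
for its $n$th iterate. The \emph{multiplier} of a periodic point $z$ of
period $n$ is $(f^n)'(z)$, computed in any chart. The map $f$ is
\begin{itemize}
\item a \emph{power map} if it is conjugate to $z^{\pm d}$;
\item a \emph{Chebyshev map} if it is conjugate to $\pm T_d$, where
$T_d(x+x^{-1})=x^d+x^{-d}$;
\item a \emph{Latt\`es map} if $f\circ\pi=\pi\circ\beta$ for a holomorphic
self-map $\beta$ of a torus $\C/\Lambda$ and a nonconstant holomorphic map
$\pi\colon\C/\Lambda\to\Ch$.
\end{itemize}

\begin{theorem}
Let $f\in\C(z)$ have degree $d\ge2$, let $K\subset\C$ be a number field, and
let $U\subset\Ch$ be an open set meeting the Julia set of $f$. If the
multiplier of every repelling periodic point in $U$ lies in $K$, then $f$ is
a power map, a Chebyshev map or a Latt\`es map.
\end{theorem}

Taking $U=\Ch$ gives the main theorem of Huguin \cite{H}. Nothing is assumed
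about the coefficients of $f$ or the integrality of the multipliers.

\subsection*{Previous results and proofs}
Milnor \cite{M1} conjectured the result for multipliers in $\Z$. Ji and Xie
\cite{JX} proved it for multipliers in the ring of integers of an imaginary
quadratic field, and Buff, Gauthier, Huguin and Raissy \cite{BGHR} gave an
elementary variant of their proof. Both arguments depend on this ring being
discrete in $\C$, so they do not cover even $K=\Q$.

For number fields Huguin took another route, which rests on three deep
results. McMullen's rigidity theorem \cite{Mc} reduces the problem to maps
with algebraic coefficients. Equidistribution of points of small height
\cite{A} then bounds the characteristic exponents of almost all cycles by the
Lyapunov exponent of the measure of maximal entropy. A slight strengthening
of a theorem of Zdunik \cite{Zd} finishes the proof.

Two later theorems contain Huguin's. Ji, Xie and Zhang \cite{JXZ} assume only
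that each multiplier $\rho$ has some power $|\rho|^m$ in a fixed number
field. Zhang \cite{Zh} assumes only that such powers have bounded degree over
a finitely generated field. Both proofs use Zdunik's theorem together with
more general equidistribution theorems, those of Yuan and of Yuan--Zhang
respectively. We do not recover these results on absolute values.

\subsection*{What is new}
The contribution of this paper is the proof. It uses no moduli space,
rigidity theorem, equidistribution or ergodic theory, and it does not use the
integral case. Its inputs are the four textbook facts listed in
Section~\ref{s:setup}. The restriction to an open set $U$, known in the
integral case \cite{BGHR}, comes at no cost.

The idea is as follows. The cycles that follow a homoclinic orbit of a
repelling point with multiplier $\lambda$ have multipliers
\[
\rho_n=a_0\lambda^n+a_1+a_2\lambda^{-n}+a_3\lambda^{-2n}+\cdots .
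\]
A fixed $K$-linear combination of $\rho_n,\dots,\rho_{n+r}$ cancels the first
$r$ terms. If $a_r\neq0$, this combination is a nonzero element of $K$ of size
about $|\lambda|^{(1-r)n}$. At the other places of $K$ it grows at most
exponentially in $n$, at a rate independent of $r$. The product formula
therefore bounds $r$, and the bound is the same for all homoclinic orbits
(Lemma~\ref{l:poly}). This uniformity forces the inverse branches of $f$ to be
affine in the linearizing coordinate (Lemma~\ref{l:affine}), and $f$ is then
easy to identify.

\subsection*{Borrowed ideas}
The use of these cycles, and of the first difference
$\rho_{n+1}-\lambda\rho_n$, comes from \cite{JX}; see also \cite{EvS}.
Reading the expansion as a differential equation comes from \cite{BGHR},
where Lemma~\ref{l:poly} is obtained with $D=1$ from discreteness. Our use of
the product formula is in the spirit of the Borel--Dwork rationality
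criterion. Lemma~\ref{l:growth} is the standard bound on the spherical
derivative, applied at every place. Passing from affine branches to a periodic
linearizing map follows \cite{JX,BGHR}. One could then quote Ritt's
classification \cite{R}, but we give a direct argument. The new steps are
Lemmas~\ref{l:poly} and~\ref{l:affine}.

\section{Background and setup}\label{s:setup}

We use the following facts. For the first two see
\cite[\S\S4, 8, 14]{M2}. ``Almost all'' means all but finitely many.

\begin{enumerate}
\item \emph{Fatou--Julia.} An open set meeting the Julia set contains
infinitely many repelling periodic points.

\item \emph{Koenigs--Poincar\'e.} If $p\in\C$ is a repelling periodic point
with period $k$ and multiplier $\lambda$, there is a meromorphic function $L$
on $\C$ with
\begin{equation}\label{e:L}
L(0)=p,\qquad L'(0)\ne0,\qquad L(\lambda u)=f^k(L(u)).
\end{equation}

\item \emph{Picard.} A nonconstant meromorphic function on $\C$ omits at most
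two values. A meromorphic function on a punctured disc that omits three values
extends meromorphically to the puncture.

\item \emph{Absolute values.} For each place $v$ of $K$, let $|\cdot|_v$ be
the absolute value extending the usual or a $p$-adic one on $\Q$, and let
$e_v\geq1$ be the local degree. If $x\in K^*$, then $|x|_v=1$ for almost all
$v$, and $\prod_v|x|_v^{e_v}=1$. An absolute value on a field extends to any
algebraic extension.
\end{enumerate}

Assume from now on the hypotheses of the Theorem. After a conjugation,
$\infty$ is not periodic, so all cycles lie in $\C$. The forward orbit of each
critical point contains at most one cycle. We can therefore fix a repelling
periodic point $p\in U$ that is not in the forward orbit of any critical
point. Let $k$ be its period and $\lambda\in K$ its multiplier, and let $L$ be
as in \eqref{e:L}.

\begin{definition}
A \emph{branch} is a holomorphic function $G$, defined near $0$, such that
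$G(0)\ne0$ and $f^j\circ L\circ G=L$ for some integer $j\ge0$.
\end{definition}

Since $L'(0)\ne0$, every branch satisfies $G'(0)\ne0$.

\section{Every branch is affine}

\begin{lemma}\label{l:growth}
There are constants $C_v\ge1$, equal to $1$ for almost all places $v$ of $K$,
such that $|(f^n)'(z)|_v\le C_v^n$ whenever $f^n(z)=z$ and $(f^n)'(z)\in K$.
\end{lemma}

\begin{proof}
Write $f=A/B$ with $A,B$ coprime polynomials. Let $\Omega\subset\C$ be the
algebraic closure of the field generated by $K$ and their coefficients. It
contains all periodic points. Let $\Theta$ be a transcendence basis of
$\Omega$ over $K$. Extend each $|\cdot|_v$ to $K(\Theta)$: for finite $v$ use
the Gauss norm (the largest absolute value of a coefficient of a polynomial),
and for archimedean $v$ extend the corresponding embedding $K\to\C$ by fixing
$\Theta$. Then extend $|\cdot|_v$ to $\Omega$. Each $x\in\Omega$ satisfies
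$|x|_v\le1$ for almost all $v$, because it is a root of a monic polynomial
over $K(\Theta)$ whose coefficients have this property.

The linear map $(X,Y)\mapsto XA+YB$, from pairs of polynomials over $\Omega$
of degree $<d$ to polynomials of degree $<2d$, is injective and hence
bijective. So $1$ and $z^{2d-1}$ both have the form $XA+YB$. Also,
$W=A'B-AB'$ has degree at most $2d-2$. With $\|z\|=\max(1,|z|_v)$, the
triangle inequality now gives
\[
\|z\|^d\le c_v\max(|A(z)|_v,|B(z)|_v),\qquad |W(z)|_v\le c_v\|z\|^{2d-2}
\]
for all $z\in\Omega$, with constants $c_v\ge1$. By the ultrametric inequality
we may take $c_v=1$ for almost all $v$. Hence, if $f(z)\neq\infty$,
\[
|f'(z)|_v\,\frac{\|z\|^2}{\|f(z)\|^2}
=\frac{|W(z)|_v\,\|z\|^2}{\max(|A(z)|_v,|B(z)|_v)^2}\le c_v^3 .
\]
Multiply these inequalities along a periodic orbit and put $C_v=c_v^3$.
\end{proof}

\begin{lemma}\label{l:poly}
There is an integer $D$ such that every branch $G$ satisfies, near $0$,
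\[
\frac1{G'(u)}=P\Bigl(\frac{u}{G(u)}\Bigr)
\]
for some polynomial $P$ of degree at most $D$.
\end{lemma}

\begin{proof}
Suppose $f^j\circ L\circ G=L$. Since $G(0)\neq0$, the function $t=u/G(u)$ is a
local coordinate at $0$. So there is a convergent expansion
\[
\frac1{G'(u)}=\sum_{i\ge0}a_it^i,\qquad a_i\in\C,\quad a_0\ne0 .
\]
For large $n$, let $u_n$ be the point with coordinate $t=\lambda^{-n}$. Then
$u_n\to0$ and $\lambda^{-n}G(u_n)=u_n$. By \eqref{e:L},
\[
f^{kn+j}\bigl(L(\lambda^{-n}G(u))\bigr)=L(u).
\]
Evaluate and differentiate this identity at $u_n$, where $L'(u_n)\neq0$ for
large $n$. We find that $z_n=L(u_n)$ is fixed by $f^{kn+j}$ and that
\begin{equation}\label{e:rho}
\rho_n:=(f^{kn+j})'(z_n)=\frac{\lambda^n}{G'(u_n)}
=\sum_{i\ge0}a_i\lambda^{(1-i)n}.
\end{equation}
Since $z_n\to p$ and $\rho_n\to\infty$, the point $z_n$ is a repelling
periodic point in $U$ for large $n$. As $\rho_n$ is a power of its multiplier,
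$\rho_n\in K$.

Suppose that $a_r\ne0$ for some $r\ge1$. We must bound $r$ independently of
$G$. Put
\[
E(X)=\prod_{i=0}^{r-1}(X-\lambda^{1-i})=\sum_{s=0}^rE_sX^s\in K[X],
\qquad
\delta_n=\sum_{s=0}^rE_s\,\rho_{n+s}\in K .
\]
The numbers $E(\lambda^{1-i})$ are bounded, vanish for $i<r$, and do not
vanish for $i=r$. So \eqref{e:rho} gives, as $n\to\infty$,
\begin{equation}\label{e:delta}
\delta_n=\sum_{i\ge r}a_iE(\lambda^{1-i})\lambda^{(1-i)n}
\sim a_rE(\lambda^{1-r})\,\lambda^{(1-r)n}.
\end{equation}
In particular $\delta_n\ne0$ for large $n$.

On the other hand, Lemma~\ref{l:growth} gives
$|\rho_{n+s}|_v\le C_v^{kn}C_v^{kr+j}$ for $0\le s\le r$. Hence
\[
|\delta_n|_v\le N_v\,C_v^{kn},
\]
where $N_v\ge1$ does not depend on $n$. By the ultrametric inequality we may
take $N_v=1$ for almost all $v$. Put $N=\prod_vN_v^{e_v}$ and
$C=\prod_vC_v^{e_v}$, and let $v_0$ be the place given by the inclusion
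$K\subset\C$. The product formula yields
\[
1=\prod_v|\delta_n|_v^{e_v}\le|\delta_n|^{e_{v_0}}\,N\,C^{kn}.
\]
Take $n$th roots and let $n\to\infty$. By \eqref{e:delta} we obtain
$|\lambda|^{(r-1)e_{v_0}}\le C^k$, so
\[
r\le1+\frac{k\log C}{\log|\lambda|}.
\]
This bound does not depend on $G$.
\end{proof}

\begin{lemma}\label{l:affine}
Every branch is affine.
\end{lemma}

\begin{proof}
Let $g$ be a branch, with $f^j\circ L\circ g=L$. We first show that $1/g'$ is
a polynomial. Choose a disc $\Delta$ centered at $0$ on which $g$ is bounded
and neither $g$ nor $g'$ vanishes. For large $m$ we have
$\lambda^{-m}g(\Delta)\subset\Delta$, so
\[
G_m(u)=g(\lambda^{-m}g(u))
\]
is defined and nonzero on $\Delta$. It is a branch, because
\[
f^{km+2j}\circ L\circ G_m=f^{km+j}\circ L\circ(\lambda^{-m}g)
=f^j\circ L\circ g=L .
\]
Apply Lemma~\ref{l:poly} to $G_m$ and divide by $\lambda^m$. This gives
polynomials $P_m$ of degree at most $D$ such that
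\begin{equation}\label{e:Pm}
\frac1{g'(\lambda^{-m}g(u))\,g'(u)}=P_m\Bigl(\frac u{G_m(u)}\Bigr)
\end{equation}
near $0$, and hence on all of $\Delta$. As $m\to\infty$, the left side tends
to $1/(g'(0)g'(u))$, and $u/G_m(u)$ tends to $u/g(0)$. Lagrange interpolation,
using $D+1$ fixed distinct values of $u$, shows that the coefficients of $P_m$
converge. Passing to the limit in \eqref{e:Pm}, we see that $Q=1/g'$ is a
polynomial.

Now apply Lemma~\ref{l:poly} to $g$ itself. There is a polynomial $P$ with
\begin{equation}\label{e:QP}
Q(u)=P\bigl(u/g(u)\bigr),\qquad\text{and so}\qquad P(0)=Q(0)\ne0 .
\end{equation}
Suppose that $Q$ has a root, and let $\xi$ be one of least modulus. Then $g$
extends to the disc $|u|<|\xi|$ as a primitive of $1/Q$, and \eqref{e:QP}
persists there as an identity of meromorphic functions. Since $1/Q$ has a pole
at $\xi$, integrating its Laurent expansion shows that $g(u)\to\infty$ as
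$u\to\xi$ along the radius. Then \eqref{e:QP} gives $0=Q(\xi)=P(0)$, a
contradiction. So $Q$ is constant and $g$ is affine.
\end{proof}

\section{End of the proof}

It remains to identify $f$. This step involves no arithmetic.

\subsection*{The function $L$ is periodic}
By the choice of $p$, each $f^n$ is locally injective at every point of
$f^{-n}(p)$, so this set has $d^n$ points. Suppose that $f^j(L(\alpha))=p$,
with $j\geq0$ and $\alpha\ne0$. Writing
$f^j(L(u))=f^{j+kn}(L(\lambda^{-n}u))$ with $n$ large, we see that
$f^j\circ L$ is locally injective at $\alpha$. Composing its local inverse
with $L$ gives a branch $g$ with
\begin{equation}\label{e:g}
g(0)=\alpha,\qquad f^j\circ L\circ g=L .
\end{equation}
By Lemma~\ref{l:affine}, $g$ is an affine bijection, and \eqref{e:g} holds on
all of $\C$.

Such an $\alpha$ exists for every $j\ge0$. Indeed,
$f^{-(j+2k)}(p)\setminus\{p\}$ has at least three points, so by Picard's
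theorem it contains some value $L(w)$. Then $w\ne0$, and we take
$\alpha=\lambda^2w$.

The case $j=1$ of \eqref{e:g} gives an affine map $\beta=g^{-1}$, say
$\beta(u)=bu+b_0$, with
\begin{equation}\label{e:beta}
f\circ L=L\circ\beta .
\end{equation}
Let $\Gamma$ be the group of affine bijections $\gamma$ with
$L\circ\gamma=L$. The case $j=0$ shows that $\Gamma$ acts transitively on
$L^{-1}(p)$ and contains some $\gamma(u)=au+\alpha$ with $\alpha\ne0$. By
\eqref{e:L} it also contains $\lambda\gamma(u/\lambda)=au+\lambda\alpha$. Hence
$(\lambda-1)\alpha$ is a nonzero period of $L$.

The periods of $L$ thus form a nonzero discrete subgroup $\Lambda$ of $\C$,
which we identify with the group of translations in $\Gamma$. By
\eqref{e:beta}, $b\Lambda\subset\Lambda$.

\subsection*{The case where $\Lambda$ has rank two}
Both $\beta$ and $L$ descend to the torus $\C/\Lambda$, and \eqref{e:beta}
says that $f$ is a Latt\`es map.

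\subsection*{The case where $\Lambda$ has rank one}
Rescale $u$ so that $\Lambda=2\pi i\Z$. Then $b$ is a nonzero integer,
$L(u)=R(e^u)$ with $R$ meromorphic on $\C^*$, and
\begin{equation}\label{e:R}
f\circ R=R\circ M,\qquad M(x)=cx^b,\quad c\in\C^*.
\end{equation}
The linear part of an element of $\Gamma$ maps $\Lambda$ onto itself, so it is
$\pm1$. Thus $[\Gamma:\Lambda]\le2$. Since $\Gamma$ is transitive on
$L^{-1}(p)$ and $L'(0)\neq0$, the equation $R(x)=p$ has at most
$[\Gamma:\Lambda]$ solutions in $\C^*$, all simple.

By \eqref{e:R}, the set $R^{-1}(f^{-2}(p))=M^{-2}(R^{-1}(p))$ is then finite.
So $R$ omits $d^2\ge4$ values near $0$ and near $\infty$, and it is rational
by Picard's theorem. Comparing degrees in \eqref{e:R} gives $|b|=d$. The
iterate $M^2$ fixes $0$ and $\infty$ with local degree $d^2$, so $f^2$ fixes
$R(0)$ and $R(\infty)$ with local degree $d^2$. Neither of these points can be
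the repelling point $p$. Counting the preimages of $p$ now gives
\[
\deg R\le[\Gamma:\Lambda]\le2 .
\]

If $\Gamma=\Lambda$, then $R$ is a M\"obius map. So $f$ is conjugate to
$cx^{\pm d}$, and hence is a power map.

Otherwise $\Gamma$ contains a map $u\mapsto\tau-u$, so $R(e^\tau/x)=R(x)$.
After rescaling $x$, which only changes $c$ in \eqref{e:R}, we have
$R(1/x)=R(x)$. As $\deg R\le2$, it follows that $R(x)=\mu(x+x^{-1})$ for a
M\"obius map $\mu$. By \eqref{e:R}, the map $h=\mu^{-1}\circ f\circ\mu$
satisfies
\[
h(x+x^{-1})=cx^b+c^{-1}x^{-b}.
\]
The left side is invariant under $x\mapsto1/x$, so $c=c^{-1}$. Thus
$h=\pm T_d$, and $f$ is a Chebyshev map. This proves the Theorem. \qed

\begin{thebibliography}{BGHR}

\bibitem[A]{A}
P.~Autissier, \emph{Points entiers sur les surfaces arithm\'etiques},
J. Reine Angew. Math. \textbf{531} (2001), 201--235.

\bibitem[BGHR]{BGHR}
X.~Buff, T.~Gauthier, V.~Huguin and J.~Raissy,
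\emph{Entire or rational maps with integer multipliers}, arXiv:2212.03661.

\bibitem[EvS]{EvS}
A.~Eremenko and S.~van Strien, \emph{Rational maps with real multipliers},
Trans. Amer. Math. Soc. \textbf{363} (2011), 6453--6463.

\bibitem[H]{H}
V.~Huguin, \emph{Rational maps with rational multipliers},
J. \'Ec. polytech. Math. \textbf{10} (2023), 591--599.

\bibitem[JX]{JX}
Z.~Ji and J.~Xie, \emph{Homoclinic orbits, multiplier spectrum and rigidity
theorems in complex dynamics}, Forum Math. Pi \textbf{11} (2023), e11.

\bibitem[JXZ]{JXZ}
Z.~Ji, J.~Xie and G.-R.~Zhang,
\emph{Space spanned by characteristic exponents}, arXiv:2308.00289.

\bibitem[Mc]{Mc}
C.~McMullen, \emph{Families of rational maps and iterative root-finding
algorithms}, Ann. of Math. (2) \textbf{125} (1987), 467--493.

\bibitem[M1]{M1}
J.~Milnor, \emph{On Latt\`es maps}, in Dynamics on the Riemann sphere,
Eur. Math. Soc., Z\"urich, 2006, 9--43.

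\bibitem[M2]{M2}
J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed.,
Ann. of Math. Stud. 160, Princeton Univ. Press, 2006.

\bibitem[R]{R}
J.~F.~Ritt, \emph{Periodic functions with a multiplication theorem},
Trans. Amer. Math. Soc. \textbf{23} (1922), 16--25.

\bibitem[Zd]{Zd}
A.~Zdunik, \emph{Characteristic exponents of rational functions},
Bull. Pol. Acad. Sci. Math. \textbf{62} (2014), 257--263.

\bibitem[Zh]{Zh}
G.-R.~Zhang, \emph{Multiplier lengths of rational maps and finitely generated
fields}, arXiv:2612.16712.

\end{thebibliography}

\end{document}
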